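# Scaling relation for the disorder exponent of the Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu, Zhai and Yin found numerically that disorder of strength $\Delta$ localizes the ground state of the critical Aubry-André (AA) model on a length $\Delta^{-\nu_\Delta}$, with a new exponent $\nu_\Delta\approx0.46$. We prove that this exponent is fixed by the clean model. For every frequency with bounded partial quotients, the ground state of a ring localizes when $\Delta$ reaches the clean gap divided by the square root of the clean inverse participation ratio. Hence $1/\nu_\Delta=z-s/2$ whenever the gap exponent $z$ and the participation exponent $s$ exist. Their published values give $\nu_\Delta\approx0.453$. Without assuming any power law, we prove that the crossover disorder on $L$ sites is at most $CL^{-2-c}$. Thus $\nu_\Delta<1/2$, which excludes both the Anderson value $2/3$ and the AA value $1$. Finally, we determine the localization length of the infinite chain up to constant factors, at every energy of the clean spectrum and uniformly across the transition.

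## I. Introduction

The AA model [1] is the simplest quasiperiodic chain with a localization transition. At its self-dual point, the gap and the inverse participation ratio (IPR) of the ground state on $L$ sites are observed to scale as $L^{-z}$ and $L^{-s}$. For the golden frequency, numerical work gives $z\approx2.37$–$2.375$ and $s\approx0.33$ [2–4], and a renormalization picture of this scaling has been developed [5].

Random potentials act differently, since in one dimension they localize at any strength. On a free or periodic background the localization length is of order $\Delta^{-2}$ inside a band and $\Delta^{-2/3}$ at a band edge [6,7]. Bu, Zhai and Yin [2] added disorder to the critical AA ring and obtained $\nu_\Delta\approx0.46$ from a data collapse. Later numerical studies treat driven dynamics and fidelity susceptibility in this model [8,9], and similar crossovers occur in Fibonacci chains [10]. Rigorous work on such mixed potentials gives positivity and continuity of the Lyapunov exponent [11–13]. We know of no earlier derivation of the disorder scale at the AA critical point.

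In this paper we prove that the ground state crosses over from critical to localized at
$$\Delta_L=\frac{G_L}{\sqrt{{\rm IPR}_L}},\tag{1}$$
where $G_L$ and ${\rm IPR}_L$ are the gap and the IPR of the clean ring (Theorem 1). Self-duality then gives $\nu_\Delta<1/2$ (Theorem 2). For the infinite chain we obtain matching upper and lower bounds on the Lyapunov exponent throughout the critical region (Theorem 3). All three theorems are unconditional.

Equation (1) compares the first-order energy fluctuation with the gap, in the spirit of Harris [14]. Turning this into a proof requires control of the critical states at every scale and of the disorder beyond perturbation theory. We borrow three ideas: complexification of the phase [15,16], the fourth power of transfer matrices as a measure of sensitivity to noise [17], and norm estimates for averaged unitary representations [11,12].

Section II defines the model and establishes the regularity of the clean chain. Section III treats the disorder exponent, Sec. IV treats the whole critical region, and Sec. V is a summary.

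## II. Model and characteristic scales

### A. Definitions

The Hamiltonian is
$$(H\chi)_j=-\chi_{j+1}-\chi_{j-1}-2\lambda\cos2\pi(\phi+j\alpha)\,\chi_j+\Delta w_j\chi_j ,\tag{2}$$
with independent $w_j$ uniform on $[-1,1]$. We write $H_0$ for the case $\Delta=0$. The parameter $\delta$ of Ref. [2] is $2\lambda-2$. The partial quotients of $\alpha$ are at most $a$, and we consider two geometries.

* **Chain:** $\alpha$ is irrational, $0\le\lambda\le2$, and $L=\infty$.
* **Ring:** $\alpha$ is a reduced fraction with denominator $L\ge8$, $0\le\lambda\le1$, and there are $L$ sites. This includes the Fibonacci rings of Ref. [2].

Positive constants $c,C$ depend only on $a$, and $X\asymp Y$ means $cY\le X\le CY$. The clean ground-state energy is $E_0$; on the chain this means the bottom of the spectrum. For a normalized state $\Psi$ on the ring, put
$$\xi^2=\min_k\sum_j{\rm dist}(j,k)^2\Psi_j^2,\qquad {\rm IPR}(\Psi)=\sum_j\Psi_j^4 .$$

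Fix an energy $E$ in the spectrum of $H_0$ on $\mathbb Z$ at some phase. A *solution* is any sequence on $\mathbb Z$ with $H_0\chi=E\chi$. Let $b_j\in\mathbb R^2$ be a pair of solutions with $b_j\wedge b_{j+1}=1$, and set $u_{ij}=b_i\wedge b_j$. Then $u_{i,i+m}=D_m(\phi+i\alpha)$, where $D_m$ is a trigonometric polynomial of degree below $m$. Moreover
$$u_{ij}b_k=u_{kj}b_i+u_{ik}b_j ,\tag{3}$$
and the same identity holds with $b$ replaced by any solution.

An interval $I=[k,k+n]$ has length $n$. Let $U_p(I)$ be the $\ell^p$ norm of $(u_{ij})_{i,j\in I}$, for $p\in\{1,2,4,\infty\}$. Let $U_p(n)$ be its maximum over the phase. We define
$$N_n=U_\infty(n),\qquad Q(n)=U_4(n),\qquad \ell=\min\{n:\Delta Q(n)\ge1\}.\tag{4}$$
The length $\ell$ is computed from the clean model alone.

We use two standard facts.

**(F1)** Put $A=2(a+1)$. For $h\le L$, any $h$ consecutive points $t\alpha \bmod 1$ are $A/h$-dense and $1/(Ah)$-separated. For every $h$, any $h$ consecutive integers include a $t$ with $\|t\alpha\|\le A/h$, where $\|\cdot\|$ is the distance to $\mathbb Z$.

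**(F2)** Put $\gamma_0=\max(0,\ln\lambda)$. Let $n_*=1/\gamma_0$ on the chain and $n_*=L$ on the ring. Then $\gamma_*:=\limsup n^{-1}\ln N_n\le2/n_*$.

On the chain, (F2) holds because the clean Lyapunov exponent on the spectrum is $\gamma_0$ [18] and bounds the growth uniformly in the phase [19]. On the ring, Chambers' formula [20] says that the trace of the transfer matrix over a period is a function of $E$ minus $2\lambda^L\cos2\pi L\phi$. Its modulus is therefore at most $6$ at every phase.

### B. Regularity of the clean chain

**Lemma 1.** For all $n$, $N_{2n}\le Ce^{8n\gamma_*}N_n$.

*Proof.* Take $\kappa>4\gamma_*$, and let $m\ge1$ maximize $e^{-\kappa m}\max|D_m|$. Write $\mathcal N=\max|D_m|=|D_m(x_*)|$. Maximality and the growth bound for trigonometric polynomials give
$$|D_{m'}(x+iy)|\le\mathcal N e^{\kappa(m'-m)+2\pi m'|y|}\qquad(m'\ge1).\tag{5}$$
We claim that $m<16$ or $\kappa m\le C_1$. Given this, the choice $\kappa=C_1/n+4\gamma_*$ yields $m\le n$ for $n\ge16$, and (5) proves the lemma. Smaller $n$ are trivial.

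Suppose then that $m\ge16$ and $\kappa m$ is large. The entire function $F(\zeta)=D_m(x_*+\zeta/m)/\mathcal N$ satisfies $|F(0)|=1$ and $|F(\zeta)|\le e^{2\pi|{\rm Im}\,\zeta|}$. Such functions form a compact family. Each has no zero on some segment $[-16A,16A]+iy$ with $0\le y\le1$. By compactness, $y$ can be chosen so that $|F|\ge c$ on this segment.

Work at the complex phase $\phi=x_*+iy/m$. By (F1) there are integers $0=t_0<t_1<\cdots$ with spacings in $[m/16,m/4]$ and $\|t_k\alpha\|\le16A/m$. Thus $|u_{t_k,t_k+m}|\asymp\mathcal N$. For consecutive members $t$ and $t'=t+\tau$, Eq. (3) gives, for every solution,
$$\begin{pmatrix}\chi_{t'}\\ \chi_{t'+m}\end{pmatrix}=\beta\begin{pmatrix}\chi_{t}\\ \chi_{t+m}\end{pmatrix},\qquad 
\beta=\frac1{u_{t,t+m}}\begin{pmatrix}u_{t',t+m}&u_{t,t'}\\ u_{t'+m,t+m}&u_{t,t'+m}\end{pmatrix}.$$
By (5), $|\beta_{11}|\le Ce^{-\kappa\tau}$ and $|\beta_{12}|,|\beta_{21}|\le Ce^{-3\kappa m/4}$. Also $|\det\beta|=|u_{t',t'+m}/u_{t,t+m}|\ge c$. Hence $|\beta_{22}|\ge ce^{\kappa\tau}$, while the other entries have modulus at most one.

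So $\beta$ preserves the cone $|\chi_t|\le|\chi_{t+m}|$ and expands the second component by at least $e^{\kappa\tau/2}$. The solution $u_{0,j}$ therefore grows at rate at least $\kappa/2$ along $j=t_k+m$. But its rate is at most $\gamma_*+2\pi/m<\kappa/4+2\pi/m$. This is a contradiction for $\kappa m>8\pi$. ∎

**Lemma 2.** Fix $K$ and let $1\le n\le Kn_*$. Let $I$ have length $n$, and let $J\supset I$ have length at most $3n$. For every phase, every solution $\chi$ and every integer $k\ge1$,
$$U_p(I)\asymp U_p(n)\asymp U_p(2n),\qquad \|\chi\|_{p,J}\asymp\|\chi\|_{p,I},\tag{6}$$
$$U_p(kn)\ge ck^{1/p}U_p(n).\tag{7}$$
The constants may depend on $K$, which is an absolute constant in all uses below.

*Proof.* Bounded $n$ are trivial. Introduce also the mixed norm $V_p(I)=\max_{i\in I}\|u_{i,\cdot}\|_{p,I}$, with maximum $V_p(n)$ over the phase.

The array $(u_{ij})_{0\le i,j\le m}$ is a trigonometric polynomial in $\phi$ of degree below $m$. By Bernstein's inequality, any norm of it is at least half its maximum within $1/(4\pi m)$ of the maximizing phase. For $m=\lfloor cn\rfloor$, (F1) supplies a subinterval of $I$ with such a phase. Hence
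$$U_p(I)\ge\tfrac12U_p(m),\qquad V_p(I)\ge\tfrac12V_p(m).\tag{8}$$
On the chain this holds for all $n$. With Lemma 1, it gives $U_\infty(I)\asymp N_n$.

Now take three consecutive intervals $I_1,I_2,I_3$ of length $n$. Choose $i,j$ in their union maximizing $|u_{ij}|$. Apply an element of ${\rm SL}_2(\mathbb R)$ to make $b_i,b_j$ orthogonal and of equal length. By (3), $|b_k|^2\le CN_n$ on the union.

Every subinterval $I'$ of length at least $m$ contains a pair with wedge product at least $cN_n$. Applying (3) to that pair gives
$$V_p(I')\asymp N_n^{1/2}\|b\|_{p,I'} .$$
It follows that each $\|b\|_{p,I_r}$ is comparable to $N_n^{-1/2}V_p(m)$. The lower bound is (8), and the upper bound comes from covering $I_r$ by boundedly many intervals of length $m$.

Take the $\ell^p$ norm of (3) over $i\in I_1$, $k\in I_2$, $j\in I_3$. The three comparable norms of $b$ cancel, so the norm of $u$ on $I_1\times I_3$ is at most $CU_p(2n)$. Thus $U_p(3n)\le CU_p(2n)$. With (8), this proves the first part of (6).

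Equation (3) for $\chi$, with $i,j\in I$ and $k\in J$, gives $U_p(I)\|\chi\|_{p,J}\le2U_p(J)\|\chi\|_{p,I}$. This is the second part. Summing $U_p^p$ over $k$ consecutive intervals gives (7). ∎

We next identify these norms at the bottom of the spectrum. For a positive solution $\psi$, assign the resistance $r_j=1/(\psi_j\psi_{j+1})$ to the bond $(j,j+1)$. Let $R(I)$ be the total resistance of $I$, and let $M(I)=\sum_I\psi_j^2$. Define
$$\varepsilon_n=1/U_2(n),\qquad P_n=[U_4(n)/U_2(n)]^2,\qquad\text{so that}\quad Q(n)=\sqrt{P_n}/\varepsilon_n .\tag{9}$$

**Lemma 3.** Let $\lambda\le1$, let $\psi$ be a positive solution, and let $I$ have length $n\le L$. Then
$$U_p(n)\asymp R(I)\,\|\psi\|_{p,I}^2 .\tag{10}$$
Consequently $P_n$ is comparable to the IPR of $\psi$ normalized on $I$. For $n\ge3$, the lowest level of $H_0$ with zero boundary values at the ends of $I$ exceeds $E$ by an amount $\asymp\varepsilon_n$. If $\psi$ is the ground state of the ring, then
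$$G_L\asymp\varepsilon_L,\qquad {\rm IPR}_L\asymp P_L,\qquad \Delta_L\asymp1/Q(L).$$

*Proof.* For $i<j$ we have $u_{ij}=\psi_i\psi_jR([i,j])$, so $U_p(I)\le R(I)\|\psi\|_{p,I}^2$. If $I_\pm$ are the two adjacent intervals of length $n$, then $U_p(3n)\ge R(I)\|\psi\|_{p,I_-}\|\psi\|_{p,I_+}$. Lemma 2 gives (10). In particular, neighboring intervals of comparable length have comparable $R$ and $M$.

For any real $g$,
$$\langle\psi g,(H_0-E)\psi g\rangle=\mathcal E(g):=\sum_j\frac{(g_{j+1}-g_j)^2}{r_j},\qquad \sum_{\text{bonds of }I}|g_{j+1}-g_j|\le\sqrt{R(I)\mathcal E_I(g)},\tag{11}$$
where $\mathcal E_I$ keeps only the bonds of $I$. If $g$ vanishes or changes sign in $I$, then $\|\psi g\|^2_{2,I}\le M(I)R(I)\mathcal E_I(g)$. This gives the lower bounds on the confined level and on the gap.

For the upper bounds, use the *trapezoid* $g$. It equals one on the middle third of $I$ and falls to zero at the ends, linearly in resistance. It has $\mathcal E(g)\asymp1/R(I)$ and $\|\psi g\|^2\asymp M(I)$. For the gap, use one trapezoid on each half of the ring. ∎

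## III. Disorder exponent at the AA critical point

### A. Scaling relation

In this section $E=E_0$. On the ring, $\psi$ and $\Psi$ denote the positive normalized ground states of $H_0$ and $H$, and $\xi$ is the width of $\Psi$.

**Theorem 1.** The following hold on the ring for every phase and every $\lambda\le1$.

(a) With probability at least $1-C\exp(-c\Delta_L^2/\Delta^2)$, we have $\frac12\psi_j\le\Psi_j\le\frac32\psi_j$ at all sites, and $\xi\asymp L$.

(b) Put $B=L/\ell$ and $\Lambda=\ln B$. If $C\le B\le\exp(\ell^{1/5})$, then with probability at least $1-1/B$,
$$\Lambda^{-C}\le\xi/\ell\le\Lambda^{C},\qquad \Lambda^{-C}\le{\rm IPR}(\Psi)/P_\ell\le\Lambda^{C}.$$

By Lemmas 2 and 3, $cB^{1/4}\le\Delta/\Delta_L\le CB^C$ for $B\ge1$. Thus $\xi/L$ is of order one when $\Delta/\Delta_L$ is small, and it becomes small when $\Delta/\Delta_L$ is large. The crossover is located with no logarithmic loss. The upper limit on $B$ only excludes rings that are stretched-exponentially longer than $\ell$.

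**Theorem 2.** At $\lambda=1$, in either geometry, $cn^{2+c}\le Q(n)\le Cn^C$ for $n\le L$. In particular, $cL^{-C}\le\Delta_L\le CL^{-2-c}$.

Reference [2] defines $\nu_\Delta$ by the collapse of $\xi/L$ as a function of $\Delta L^{1/\nu_\Delta}$, so that the crossover lies at $\Delta=L^{-1/\nu_\Delta}$. We obtain the following.

**Corollary.** If $G_L=L^{-z+o(1)}$ and ${\rm IPR}_L=L^{-s+o(1)}$ along a sequence of critical rings, then the crossover exponent exists and
$$\boxed{\ \nu_\Delta=\frac1{z-s/2}<\frac12\ }\tag{12}$$

The golden-mean values quoted in Sec. I give $\nu_\Delta\approx0.453$, close to the fitted $0.46$. At $\lambda=0$ the same relation, with $z=2$ and $s=1$, gives the Anderson exponent $2/3$.

The relation also predicts that $\nu_\Delta$ depends on the frequency. Since $s\le1$, the numerical value $z\approx3.12$ reported for $\alpha=(\sqrt{29}-5)/2$ [4] implies $\nu_\Delta<0.39$ there.

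### B. Proof of Theorem 1

Write $\Psi=\psi f$, and let $E_g$ be its energy. We say that an interval $I=[k,k+n]$ owns the sites $k<j\le k+n$. Let $Z_I$ be the sum of $\Delta w_j\psi_j^2$ over these sites. Let $y_I$ be $R(I)$ times the largest modulus of such a sum over consecutive owned sites.

By (10), $R(I)Z_I$ has standard deviation $\asymp\Delta Q(n)$. The inequalities of Hoeffding and Lévy give
$$\mathbb P\big(y_I>t\Delta Q(n)\big)\le Ce^{-ct^2}.\tag{13}$$
For any $g$, put $g_*=\max_I|g|$. Summation by parts from the maximizing site, together with (11), gives
$$\Big|\Delta\sum_{\rm owned}w_j\psi_j^2g_j^2-Z_Ig_*^2\Big|\le2y_Ig_*\sqrt{\mathcal E_I(g)/R(I)} .\tag{14}$$
Equation (11) also gives $g_*^2\le2\|\psi g\|_{2,I}^2/M(I)+2R(I)\mathcal E_I(g)$.

Divide the ring into *cells* with lengths in $[m,2m]$, and put $y=\max_Iy_I$. Summing the last two bounds over cells yields
$$|\langle\psi g,\Delta w\,\psi g\rangle|\le Cy\,[\mathcal E(g)+\varepsilon_m\|\psi g\|^2].$$
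Apply this to $g=1$ and to $g=f$. If $y$ is below a small constant $y_0$, we get
$$|E_g-E_0|+\mathcal E(f)\le Cy\,\varepsilon_m .\tag{15}$$

**Part (a).** Use a single cell of length $L$. By (13), $y\le y_0$ with the stated probability. Equations (11) and (15) then give ${\rm osc}\,f\le C\sqrt{y_0}\le\frac12$. Normalization forces $\min f\le1\le\max f$, which proves the pointwise bounds. Each quarter of the ring carries weight at least $c$ by Lemma 2, so $\xi\asymp L$.

**Part (b).** Take $m=\lfloor\ell/\Lambda^4\rfloor$, so there are at most $2B\Lambda^4$ cells. Since $\Delta Q(\ell)\asymp1$, Eq. (7) gives $\Delta Q(m)\le C/\Lambda$. By (13), $y\le y_0$ except with probability $B^{-2}$. Let $\rho_I=\sum_I\Psi_j^2$ be the weight of a cell.

*Step 1: $f$ varies by a bounded factor between neighboring cells.* The current $\mathcal J_j=(f_{j+1}-f_j)/r_j$ obeys
$$\mathcal J_j-\mathcal J_{j-1}=(\Delta w_j+E_0-E_g)\psi_j^2f_j .$$
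Consider three consecutive cells, with total resistance $R$. By (15), sums of $(\Delta w_j+E_0-E_g)\psi_j^2$ over consecutive sites there have modulus at most $Cy/R$. The total variation of $f$ there is at most $\max f+R\,{\rm osc}\,\mathcal J$. Summation by parts gives
$$R\,{\rm osc}\,\mathcal J\le Cy\,(\max f+R\,{\rm osc}\,\mathcal J).$$
So $f$ differs by at most $Cy\max f$ from the function that is linear in resistance and has the same end values. The end values are positive, and the three cells have comparable resistances. For small $y_0$, the minimum of $f$ on the middle cell is therefore at least $c$ times its maximum on all three.

This has three consequences. First, neighboring cells have comparable weights, so $\xi\ge cm$. Second,
$${\rm IPR}(\Psi)\asymp P_m\sum_I\rho_I^2 .\tag{16}$$
Third, if $h$ is linear in resistance on each cell $I$, with increment $d_I$, then
$$\langle h\Psi,(H-E_g)h\Psi\rangle=\sum_j\Psi_j\Psi_{j+1}(h_{j+1}-h_j)^2\le C\varepsilon_m\sum_Id_I^2\rho_I .\tag{17}$$

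*Step 2: distribution of local levels.* For an arc $J$, let $E(J)\ge E_g$ be the lowest level of $H$ with zero boundary values at the ends of $J$. Arcs with disjoint interiors have independent levels.

On an arc of length $n$, the trapezoid has kinetic energy $\asymp1/R$. Its random energy is symmetric, with standard deviation $\asymp\Delta Q(n)/R$. For $n$ a large constant multiple of $\ell$, Eq. (7) and the Paley–Zygmund inequality give $\mathbb P(E(J)\le E_0)\ge c$. Hence $E_g\le E_0$ except with probability $e^{-cB}$.

Next divide the ring into blocks with lengths in $[\theta\ell,2\theta\ell]$, where $\theta$ is a small constant. For a block $I$ of length $n$, put $g_I=\Delta Q(n)$, so that $c(\theta)\le g_I\le C\theta^{1/4}$. By Paley–Zygmund and (13), with probability at least $c$ we have both $R(I)Z_I\ge cg_I$ and $y_I\le Cg_I$. On this event (14) gives
$$\mathcal E_I(g)+\Delta\sum_{\rm owned}w_j\psi_j^2g_j^2\ \ge\ \big(R(I)Z_I-y_I^2\big)\frac{g_*^2}{R(I)}\ \ge\ 2c_2\varepsilon_\ell\|\psi g\|_{2,I}^2 ,$$
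once $\theta$ is fixed small enough. An arc $J$ of $k$ cells meets at most $Ck$ blocks. Therefore $\mathbb P(E(J)\ge E_0+2c_2\varepsilon_\ell)\ge e^{-Ck}$.

The level $E(J)$ is a concave function of $w$. Marginals of log-concave functions are log-concave [21], so $t\mapsto-\ln\mathbb P(E(J)\ge t)$ is convex. It is also nonnegative, so its slope is at most $Ck/\varepsilon_\ell$ for $t\le E_0+c_2\varepsilon_\ell$. Lemma 2 gives $\varepsilon_m\le\Lambda^C\varepsilon_\ell$. Thus, for some constant $C_2$,
$$\mathbb P\big(E(J)\in S\big)\le k\Lambda^{C_2}|S|/\varepsilon_m\tag{18}$$
for every energy interval $S$ below $E_0+\Lambda^{-C_2}\varepsilon_m$.

*Step 3: barriers.* Set $k=\lceil\Lambda^{C_2+4}\rceil$ and $\eta=1/(4k\Lambda^{C_2})$. Call an arc $J$ of $k$ cells a *barrier* if $E(J)\ge E_g+\eta\varepsilon_m$.

On a barrier, give $h$ the value $e^{\vartheta d}-1$ at each cell endpoint, where $d$ counts cells to the nearer end of $J$. Set $h=0$ outside $J$. For $\vartheta\le1$ we have $|d_I|\le2\vartheta(1+\min_Ih)$, so (17) gives
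$$\eta\|h\Psi\|^2\le C\vartheta^2(1+\|h\Psi\|^2).$$
The choice $\vartheta=c\sqrt\eta$ yields $\|h\Psi\|\le1$. Since $k\sqrt\eta\ge\Lambda^2/2$, a middle cell of the barrier has weight at most $e^{-c\Lambda^2}$. Call any cell obeying this bound *empty*.

Take $k'=\lceil10\Lambda\rceil$ consecutive arcs of $k$ cells. If $E_g\le E_0$ and none is a barrier, all their levels lie below $E_0+\eta\varepsilon_m$ and within $\eta\varepsilon_m$ of the first. By (18) and independence, this has probability at most $2^{1-k'}$. A union bound shows that, outside a further event of probability $B^{-2}$, every run of $kk'$ cells contains an empty cell.

*Step 4: a single localization center.* There are at most $(2B\Lambda^4)^4$ pairs of arcs made of cells. By (18), outside an event of probability $B^{-2}$, no two with disjoint interiors have levels that are both below $E_0+B^{-10}\varepsilon_m$ and within $B^{-10}\varepsilon_m$ of each other.

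The empty cells split the ring into stretches of at most $kk'$ cells. Call a stretch *heavy* if its weight is at least $B^{-4}$. For a heavy stretch, let $J$ be the stretch together with its two adjacent empty cells. Let $h$ equal one on the stretch and fall to zero across those two cells. Then (17) gives
$$0\le E(J)-E_g\le CB^4e^{-c\Lambda^2}\varepsilon_m<B^{-10}\varepsilon_m .$$
So the arcs of any two heavy stretches overlap. All heavy stretches therefore lie within distance $Ckk'm$ of one site. The remaining weight is at most $C\Lambda^4B^{-3}$, which contributes at most $\ell^2$ to $\xi^2$. Hence $\xi\le\ell\Lambda^C$.

Finally, Chebyshev's inequality puts most of the weight in $C\xi/m$ cells, so $cm/\xi\le\sum\rho_I^2\le C$. Lemma 2 gives $\Lambda^{-C}\le P_m/P_\ell\le\Lambda^C$, and (16) completes the proof. ∎

### C. Proof of Theorem 2

The upper bound follows by iterating (6). Since $Q(n)\ge N_n$, it suffices to prove $N_n\ge cn^{2+c}$. Put $\sigma_n^2=U_1(n)/N_n$. By (10), every positive solution $\chi$, at any phase, satisfies
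$$\|\chi\|_{1,I}\asymp\sigma_n\|\chi\|_{\infty,I}\tag{19}$$
on intervals of length $n$. We first treat the chain and the ring at $\phi=0$.

*Step 1: self-duality gives $\sigma_n\le C\sqrt n$.* On the ring at $\phi=0$, the unitary matrix $L^{-1/2}e^{2\pi i\alpha jk}$ commutes with $H_0$. The ground state is simple and positive, so it equals its own transform. Normalizing $\psi_0=1$, we get
$$\psi_j=\int e^{2\pi ijx}\,d\mu(x)$$
for a probability measure $\mu$ on the circle.

By Chambers' formula, $\phi=0$ gives the lowest ground-state energy among all phases. This lowest energy is continuous in $\alpha$ [22]. A subsequential limit along convergents therefore gives a positive solution of the same form on the chain.

Let $\mu_t=\mu(\cdot+t\alpha)$. The equation for $\psi$ becomes
$$-\mu_{t+1}-\mu_{t-1}-2\cos2\pi(x+t\alpha)\,\mu_t=E_0\mu_t .$$
Take densities with respect to a common dominating measure. For almost every $x$ they form a nonnegative solution at phase $x$, which is either zero or positive. Then (19) gives $\mu\le C\sigma_n^{-1}\sum_{t=0}^n\mu_t$.

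Integrate this inequality against the Fejér kernel $F_n$. The separation in (F1) implies $\sum_{t=0}^nF_n(x-t\alpha)\le Cn$. Hence
$$c\sigma_n\le\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)\psi_j=\int F_n\,d\mu\le\frac{Cn}{\sigma_n}.$$

*Step 2: $U_1(n)\ge cn^{3+c}$.* Fix a large integer $q$ and take $n=q^k\le L$. Applying (19) to a subinterval containing the maximum of $\psi$ shows that $\sigma_{qm}\ge c\sigma_m$, with $c$ independent of $q$.

Call a scale $m=q^i$, $0\le i<k$, *good* if $\sigma_{qm}\le q^{3/4}\sigma_m$. At least $k/4$ scales are good. Otherwise $\sigma_n\ge c^{k}q^{9k/16}$, which contradicts Step 1 for large $q$.

Put $a_j=\sqrt{\psi_j\psi_{j+1}}$. Positivity and the equation give $a_j\asymp\psi_j\asymp\psi_{j+1}$. Split an interval of length $qm$ into $q$ equal parts. Let $x_1,\dots,x_q$ be the averages of $a_j$ on the parts, divided by its average on the whole. Their mean is one, so the mean of $x_i^{-2}$ is at least one.

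At a good scale, (19) shows that the part containing the maximum of $\psi$ has $x_i\ge cq\sigma_m/\sigma_{qm}\ge2$. The function $x^{-2}-1+2(x-1)$ is nonnegative for $x>0$ and exceeds one for $x\ge2$. So the mean of $x_i^{-2}$ is then at least $1+1/q$.

Iterating from an interval $I$ of length $n$ down to single bonds gives
$$\frac{R(I)}n\ \ge\ (1+1/q)^{k/4}\Big(\frac1n\sum_{\text{bonds of }I}a_j\Big)^{-2}.$$
Since $\sum a_j\le\|\psi\|_{1,I}$, Eq. (10) gives $U_1(n)\ge cn^{3+c}$. With Step 1, $N_n\ge cn^{2+c}$. Monotonicity extends this to all $n\le L$.

*Step 3: other phases of the ring.* Let $E_*$ be the ground-state energy at $\phi=0$, and evaluate the norms at $E_*$. At every phase the spectrum lies at or above $E_*$, so a positive solution exists at this energy [23]. Lemma 3 gives $0\le E_0-E_*\le C/U_2(L)$.

The quantity $u_{ij}(E)$ is the determinant of $H_0-E$ on the sites strictly between $i$ and $j$. The inverse of this matrix at $E_*$ is positive definite. Its trace is at most $R([i,j])M([i,j])\le CU_2(n)$ when $j-i\le n$. Therefore
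$$\frac{u_{ij}(E_0)}{u_{ij}(E_*)}\ge1-C\frac{U_2(n)}{U_2(L)}\ge\frac12$$
for $n\le cL$, by (7). The lower bound on $N_n$ passes to $E_0$, and monotonicity covers $cL<n\le L$. ∎

## IV. Localization length in the critical region

### A. General scaling law

On the chain, let $T_n$ be the transfer matrix of $H$ over $n$ sites. The inverse localization length is the Lyapunov exponent $\gamma=\lim n^{-1}\mathbb E\ln\|T_n\|$, where the average includes the phase.

**Theorem 3.** For $0\le\lambda\le2$, every $E$ in the clean spectrum, and $0<\Delta\le c$,
$$\gamma\asymp\max(0,\ln\lambda)+1/\ell .\tag{20}$$
The constants do not depend on $\lambda$, $E$ or $\Delta$.

At $\lambda=0$ we have $Q(n)\asymp n^{1/2}$ at the band center and $Q(n)\asymp n^{3/2}$ at the edge. This recovers the laws $\Delta^2$ and $\Delta^{2/3}$.

At $E=E_0$ and $\lambda\le1$, Eqs. (9) and (20) identify $1/\gamma$ with the length $n$ at which $\Delta\sqrt{P_n}\asymp\varepsilon_n$. So (12) also holds on the infinite chain, with $z$ and $s$ read from the confinement energy and the IPR of segments. At $\lambda=1$, Theorem 2 gives unconditionally
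$$c\Delta^{1/2-c}\le\gamma(E_0)\le C\Delta^{c}.$$

For $\delta<0$, Ref. [2] proposed a hybrid form in which $\xi/L$ depends only on $\Delta L^{1/\nu_\Delta}(|\delta|L)^{3/2-1/\nu_\Delta}$. Theorem 1 is uniform in $\delta\le0$ and shows that the crossover is governed by the single variable $\Delta/\Delta_L$. Whether this variable has the proposed power-law form is a question about the clean model, which we do not settle.

### B. Proof of Theorem 3

*Block matrices.* Represent a solution of $H\chi=E\chi$ as $(\chi_j,\chi_{j+1})=(v_j\wedge b_j,\,v_j\wedge b_{j+1})$. The equation becomes
$$v_j=(1+\Delta w_jX_j)v_{j-1},\qquad X_jv=(v\wedge b_j)\,b_j .$$
For a block $I$ with at least two sites, let $g_I$ be the ordered product of these matrices.

Choose a unimodular basis that minimizes $S=\sum_I|b_j|^4$. Let $\theta_j$ be the angle of $b_j$, and put $z_j=e^{2i\theta_j}$. Minimality implies $\sum_I|b_j|^4z_j=0$. Using $\sin^4x=\frac38-\frac12\cos2x+\frac18\cos4x$, we obtain
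$$U_4(I)^2\asymp S,\qquad \|v\|_I^4:=\sum_I(v\wedge b_j)^4\asymp S|v|^4 .\tag{21}$$
Write $g_I=1+Z+Y$ with $Z=\Delta\sum_Iw_jX_j$. Distinct monomials in the $w_j$ in the expansion of $g_I$ are orthogonal. Hence
$$\mathbb E\|Z\|^4\le C(\Delta^2S)^2,\qquad \mathbb E\|Y\|^2\le\sum_{k\ge2}\frac{(\Delta^2S)^k}{k!}.\tag{22}$$

*Upper bound.* Use disjoint blocks of length $n=\min(\ell,\lceil n_*\rceil)$. Then $\Delta^2S\le C$. By (21) and (22), the operator norm of $g_I$ with respect to $\|\cdot\|_I$ has bounded second moment. By Lemma 2, the norms $\|\cdot\|_I$ of consecutive blocks are comparable. Each block therefore adds at most $C$ to $\mathbb E\ln\|T\|$, apart from end terms independent of the number of blocks. This gives $\gamma\le C/n\le C(\gamma_0+1/\ell)$.

*Lower bound.* Herman's subharmonicity estimate [15] applies for each fixed $w$ and gives $\gamma\ge\gamma_0$. It remains to prove $\gamma\ge c/\ell$.

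Fix a small constant $\eta$ and assume $\Delta\le\eta$. Cut the chain into successive disjoint blocks, each the shortest with $\Delta U_4(I)\ge\eta$. By (8), their lengths are at most $C\ell$. Adding a site to a block of two or more sites multiplies $U_4$ by at most $C$. Hence $\Delta^2S\asymp\eta^2$.

On the projective circle, $X_j$ acts as the vector field $|b_j|^2\sin^2(\theta-\theta_j)\partial_\theta$. Let $\mu$ be any probability measure on that circle. Put $\varphi_k=e^{2ik\theta}$ and $m_k=\int\varphi_k\,d\mu$. Then
$$\int X_j\varphi_k\,d\mu=\tfrac{ik}2|b_j|^2\,(2m_k-m_{k+1}\bar z_j-m_{k-1}z_j).$$
Since $\sum|b_j|^4z_j=0$ and $m_0=1$,
$$\sum_j\Big|\int X_j\varphi_1d\mu\Big|^2\ge\tfrac S4(1-|m_2|)^2,\qquad \sum_j\Big|\int X_j\varphi_2\,d\mu\Big|^2\ge4S|m_2|^2 .$$
One of these sums is at least $4S/25$. Let $\varphi$ be the corresponding function. Taylor's formula and the boundedness of $\varphi$ give
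$$|\varphi\circ g_I-\varphi-Z\varphi|\le C(\|Y\|+\|Z\|^2).$$
By (22), the standard deviation of $\int\varphi\circ g_I\,d\mu$ is at least $c\eta-C\eta^2$. For small $\eta$ this is at least $c\eta/2$.

Let $\pi$ be the unitary representation of ${\rm SL}_2(\mathbb R)$ on half-densities of the projective circle, with $d\theta$ normalized. It carries the measure $|f|^2d\theta$ to its image under $g$. For a unit vector $f$, take $\mu=|f|^2d\theta$. For independent copies $g,g'$ of $g_I$,
$$c\eta^2\le\mathbb E\Big|\int(\varphi\circ g-\varphi\circ g')\,d\mu\Big|^2\le4\,\mathbb E\|\pi(g)f-\pi(g')f\|^2=8\big(1-\|\mathbb E\pi(g)f\|^2\big).$$
Thus $\|\mathbb E\pi(g_I)\|\le e^{-c}$.

This norm is unchanged when $g_I$ is multiplied on either side by deterministic matrices, so the choice of basis in each block does not matter. If $T_n$ contains $k$ complete blocks, independence gives
$$\mathbb E\|T_n\|^{-1}\le\mathbb E\langle1,\pi(T_n)1\rangle\le e^{-ck}.$$
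Jensen's inequality gives $\mathbb E\ln\|T_n\|\ge ck$. Since $k\ge n/(C\ell)-1$ at every phase, $\gamma\ge c/\ell$. ∎

## V. Summary

We have proved that the disorder scale of the AA ground state is the clean gap divided by the square root of the clean IPR, at the critical point and throughout the extended phase. The exponent fitted in Ref. [2] is therefore $\nu_\Delta=1/(z-s/2)$, and self-duality places it strictly below $1/2$. On the infinite chain, the single clean quantity $Q(n)$ determines the weak-disorder localization length up to constants, at all energies of the spectrum and across the transition.

We have not proved that the clean exponents $z$ and $s$ exist, or that they coincide for rings and for segments of the chain. The three theorems do not need either statement. The decimal value $0.453$ does rely on published numerical estimates of $z$ and $s$. Frequencies with unbounded partial quotients, and the exact scaling functions, remain to be treated.
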